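# Black Hole Formation in Generalized Ghost Pilgrim Dark Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilgrim dark energy rests on the conjecture that a phantom component stops black holes from forming. We test this conjecture by solving the collapse problem. We write the generalized ghost version of the model as a cuscuton field, so that $\rho_\Lambda=(\alpha H+\beta H^2)^u$ and $\omega_\Lambda<-1$ hold at every point of an inhomogeneous spacetime. For every non-interacting phantom solution and every epoch, we prove that a small infalling shell of dust forms a black hole. The solution includes all back-reaction, exists for all cosmic time and stays close to the flat FRW universe outside a vacuole. We also find the mass removed by phantom accretion. For $u<0$, the fraction lost is below $(3\sqrt3/8)GMH_*$ at leading order, where $H_*$ is the final Hubble rate. Interacting histories are covered if the newly created matter moves with the dark energy.

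## 1 Introduction

Distant supernovae show that the cosmic expansion is accelerating (Riess et al. 1998; Perlmutter et al. 1999). The dark energy (DE) behind it may be phantom, with equation of state (EoS) parameter $\omega_\Lambda<-1$ (Caldwell 2002). Wei (2012) conjectured that phantom DE is repulsive enough to prevent black hole (BH) formation, so that the energy bound of Cohen et al. (1999) could be evaded. He built pilgrim dark energy (PDE) on this idea, while stressing that no proof was available.

Sharif and Jawad (2014) combined PDE with the generalized ghost density of Cai et al. (2012). They found a phantom EoS for most parameter values and concluded that the model supports the conjecture. Jawad (2014) added spatial curvature. Both papers deal with homogeneous universes and do not follow any collapse.

Other work treats parts of the collapse problem. Babichev et al. (2004) showed that a phantom test fluid reduces the mass of an existing BH. McVittie-type metrics place an existing central mass in a phantom universe (Gao et al. 2008; Faraoni et al. 2012) or in a cuscuton field (Abdalla et al. 2014). Cai and Wang (2006) studied a homogeneous cloud of dust and DE, without an expanding universe around it.

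The closest results concern the cuscuton and the related VCDM theory. Saravani et al. (2014) followed a collapsing dust shell but ignored the back-reaction of the cuscuton. De Felice et al. (2021) found time-dependent vacuum solutions of VCDM. De Felice et al. (2022) obtained collapse when the auxiliary field is constant, so that DE is a cosmological constant. They remarked that extending a solution to infinity is nontrivial in a universe with matter. Jalali et al. (2023) studied scalar collapse in VCDM numerically.

Here we include the evolving phantom DE, its back-reaction and the cosmological dust together. We prove that a global solution exists and has an event horizon, which gives a counterexample to the conjecture within the pilgrim model itself. Section **2** treats the EoS parameter and the covariant form of the model. Section **3** gives the field equations. In Section **4** we state the theorem and construct the solution, and in Section **5** we locate the horizon and find the mass. The last section collects our conclusions.

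## 2 Equation of State Parameter

We set $8\pi G=1$ and take $\alpha,\beta>0$. With the interaction of Sun and Yue (2012), the flat model with cold dark matter (CDM) is

$$3H^2=\rho_m+\rho_\Lambda,\qquad \rho_\Lambda=f(H)=(\alpha H+\beta H^2)^u,\tag{1}$$

$$\dot\rho_m+3H\rho_m=\Delta,\qquad \dot\rho_\Lambda+3H(\rho_\Lambda+p_\Lambda)=-\Delta,\qquad \Delta=3\xi^2H(\rho_\Lambda-\rho_m).\tag{2}$$

Put $\Omega_\Lambda=f/3H^2=1-\Omega_m$ and $s=Hf'/f$, which lies between $u$ and $2u$. We assume $\rho_m>0$. Differentiating Eq. (1) gives

$$\frac{\dot H}{H^2}=-3\,\frac{1+\xi^2-(1+2\xi^2)\Omega_\Lambda}{2-s\Omega_\Lambda},\qquad \omega_\Lambda=-1-\xi^2\Big(1-\frac{\Omega_m}{\Omega_\Lambda}\Big)-\frac s3\frac{\dot H}{H^2}.\tag{3}$$

The first expression corrects that of Sharif and Jawad (2014), whose $\xi$-independent term lacks a factor 3.

For $u<1$ we have $d\ln\Omega_\Lambda/d\ln H=s-2<0$, and $\Omega_\Lambda$ falls from $\infty$ to $0$ as $H$ grows. Hence $H$ tends monotonically to the unique $H_*$ at which $\Omega_\Lambda=\Omega_*=(1+\xi^2)/(1+2\xi^2)$, and $\omega_\Lambda\to-1/\Omega_*$.

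For $\xi=0$ and any $u$, we have $1+\omega_\Lambda=s\Omega_m/(2-s\Omega_\Lambda)$. There are therefore exactly two phantom branches.

- If $u<0$, then $H$ decreases to $H_*$.
- If $s\Omega_\Lambda>2$, then $s>2$, $u>1$ and $\dot H>0$. Both $s$ and $\Omega_\Lambda$ increase with $H$, so the inequality persists. Since $\Omega_\Lambda\to\infty$ as $H\to\infty$, $H$ rises to the first value $H_*$ with $\Omega_\Lambda=1$.

Both branches stay phantom, and neither ends in a big rip. We call a history $H(t)$, $t\ge0$, *admissible* if it is smooth and monotone, with $H$, $1/H$ and $\dot H$ positive or bounded as follows: $H>0$, and all three are bounded. All the solutions just described are admissible, for any choice of the time origin.

To study collapse we need the model away from homogeneity. A barotropic fluid is unsuitable. For $\xi=0$, regarding $f$ as a function of $E=3H^2$, we find

$$\upsilon_s^2=\frac{\dot p_\Lambda}{\dot\rho_\Lambda}=\frac{\rho_mf_{EE}}{f_E(1-f_E)^2}.\tag{4}$$

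If $u<0$, then $f$ is a negative power of an increasing concave function of $E$, so $f_E<0<f_{EE}$. Thus $\upsilon_s^2<0$ at all times, contrary to the sign reported by Sharif and Jawad (2014).

We use instead a cuscuton (Afshordi et al. 2007a), whose density is known to be a function of the expansion rate (Afshordi et al. 2007b). For $u\neq0$ we take

$$S=\int d^4x\sqrt{-g}\Big[\frac12\mathcal R-\frac{|f'(\phi)|}{3\phi}|\nabla\phi|-f(\phi)\Big]+S_{\rm dust},\qquad |\nabla\phi|=\sqrt{-\nabla_\mu\phi\nabla^\mu\phi}.\tag{5}$$

Let $n_\mu=-\mathrm{sgn}(f')\nabla_\mu\phi/|\nabla\phi|$. The field equation is $\nabla_\mu n^\mu=3\phi$, so $\phi$ is the local Hubble rate of DE. The stress tensor is that of a perfect fluid with velocity $n$, density $f(\phi)$ and

$$\rho_\Lambda+p_\Lambda=-|f'||\nabla\phi|/3\phi<0 .$$

Thus the pilgrim law and the phantom condition hold pointwise, and both phantom branches solve the theory. A cuscuton with timelike gradient carries no wave of its own, which allows phantom behaviour without a ghost (Gomes and Guariento 2017; Boruah et al. 2018).

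Label the level sets of $\phi$ by $t$, so that $\phi=H(t)$, and let $N$ be their lapse. Put $\dot a=Ha$, $a(0)=1$ and $\bar\rho=\rho_0a^{-3}$, where $\rho_0=\rho_m(0)$. Then

$$\nabla_\mu n^\mu=3H,\qquad \rho_\Lambda=3H^2-\bar\rho,\qquad \rho_\Lambda+p_\Lambda=\frac hN,\qquad h(t)=-2\dot H-\bar\rho.\tag{6}$$

A fluid obeying Eq. (6) is conserved for any $H(t)$. From now on we use only Eq. (6) and admissibility.

This also covers interacting histories, under one extra assumption. If $u<1$ and $\Omega_\Lambda(0)\ge1/2$, then $\Delta\ge0$ for all $t\ge0$. Suppose that the CDM created after $t=0$, of density $\rho_m-\bar\rho\geq0$, stays uniform and moves with DE. Equation (6) then describes the sum of DE and this matter, and DE is phantom everywhere when $h<0$. That is so whenever $\Omega_\Lambda(0)\ge\Omega_*$, which includes the values $\Omega_\Lambda=0.76$ and $\xi^2=0.5,\,1$ of Sharif and Jawad (2014).

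## 3 Spherically Symmetric Field Equations

As in Einstein and Straus (1945), we remove the dust from a ball, the vacuole. Inside it we place a thin dust shell of compensating mass. We call the region between the shell and the cosmological dust the *gap*. DE fills all of space.

Let $R$ be the areal radius. The Einstein equations are

$$\nabla_i\nabla_jR=\frac{1-\nabla_kR\nabla^kR}{2R}\,g_{ij}-\frac R2\big(T_{ij}-g_{ij}T^k{}_k\big),\tag{7}$$

with indices in the time-radial plane. The angular equation follows from conservation wherever $\nabla R\ne0$, which will hold throughout.

### 3.1 Dust region

Label the dust by $x\ge x_0$. Let $v$ be its velocity relative to $n$, with $\gamma=(1-v^2)^{-1/2}$ and $P=\gamma v$. The metric is

$$ds^2=-N^2dt^2+(X\,dx+Nv\,dt)^2+R^2d\Omega^2 .$$

A dot is taken at fixed $x$, and $\partial_\ell=X^{-1}\partial_x$. We normalize $x$ so that the conserved dust density $\rho$ obeys $D\equiv\gamma\rho=\rho_0x^2/(R^2X)$.

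Since the mean curvature is $3H$, the radial expansion rate is $K=H+2\sigma$ and $U\equiv n(R)=R(H-\sigma)$, where $\sigma$ is the shear. Define

$$\kappa=R^3\sigma,\qquad B=N_\ell,\qquad Y=\frac{1-\Gamma^2}{2R}+\frac R2(\bar\rho-3\sigma^2),$$

with $\Gamma=R_\ell$. Equation (7) and the geodesic equation give the constraints

$$R_\ell=\Gamma,\qquad \Gamma_\ell=Y-\tfrac12RD\gamma,\qquad \kappa_\ell=-\tfrac12R^3DP,\tag{8}$$

and the evolution equations

$$\dot R=N(U+v\Gamma),\qquad \dot\Gamma=UB+NvY,\qquad \dot\kappa=R^2\big(NY-\Gamma B-\tfrac12\bar\rho R\big),\tag{9}$$

$$\dot P=-\gamma B-NKP,\qquad \dot X=XNK+(Nv)_x.\tag{10}$$

The equation for $\dot\kappa$ is the $nn$ component of Eq. (7). In it, $h$ has been removed using $\dot H+h/2=-\bar\rho/2$. The Raychaudhuri equation becomes

$$-R^{-2}(R^2N_\ell)_\ell+VN=\tfrac32\bar\rho,\qquad V=\bar\rho+6\sigma^2+\tfrac12D(\gamma+Pv).\tag{11}$$

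The constraints propagate. Indeed, they imply

$$U_\ell=K\Gamma+\tfrac12RDP,\qquad (R^2Y)_\ell=R^2\big[\Gamma(\bar\rho+6\sigma^2)+\tfrac12D\gamma\Gamma+\tfrac32\sigma RDP\big],$$

and the definition of $Y$ gives

$$\dot Y=(\bar\rho+6\sigma^2-Y/R)\dot R-\Gamma\dot\Gamma/R-3\sigma\dot\kappa/R^2-\tfrac32H\bar\rho R .$$

Substituting these and Eq. (11) into the $x$-derivatives of Eq. (9), we obtain

$$\dot R_x=\partial_t(X\Gamma),\qquad \dot\Gamma_x=\partial_t\Big(XY-\frac{\rho_0x^2\gamma}{2R}\Big),\qquad \dot\kappa_x=-\tfrac12\rho_0x^2\,\partial_t(RP).$$

These are the time derivatives of Eq. (8). The calculation uses the constraints only to replace $R_x$, $\Gamma_x$ and $\kappa_x$, which occur linearly. Hence the defects in Eq. (8) obey a linear homogeneous system in $t$, and vanish if they vanish initially.

### 3.2 Vacuole and shell

Where $D=0$, the constraints give $\kappa=\kappa(t)$ and

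$$\Gamma^2=F\equiv1+\frac{\bar\rho R^2}{3}-\frac{\mu(t)}R+\frac{\kappa^2}{R^4},\qquad ds^2=-N^2dt^2+\frac{(dR-NU\,dt)^2}{F}+R^2d\Omega^2,\tag{12}$$

with $Y=F_R/2$. This form of $F$ also appears in De Felice et al. (2021). By Eq. (11), the right side of the $\dot\kappa$ equation is independent of $R$. The remaining Einstein equations are

$$\dot\kappa=R^2\big(NY-\Gamma B-\tfrac12\bar\rho R\big),\qquad \dot\mu=2H\dot\kappa-\bar\rho\kappa.\tag{13}$$

They imply Eq. (9) along any radial path, with $v$ the velocity of the path. The mass is $m=\mu/2-H\kappa$, which satisfies

$$\Gamma^2-U^2=1-\frac{2m}R-\frac{\rho_\Lambda R^2}3,\qquad \dot m=\tfrac12h\kappa.\tag{14}$$

In the gap, we fix $\kappa$ and $\mu$ by continuity of $\kappa$ and $\Gamma$ at $x_0$, where $N$ and $B$ are also continuous. Equation (13) then follows from Eq. (9) at $x_0$, and there is no surface layer. Inside the shell $\kappa=\mu=0$, and the regular lapse is $N=\frac32+C_0(t)\Gamma$.

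Let the shell have radius $R_s$ and rest mass $b/G$. The quantities $N$ and $P$ are the same on its two sides, so $\nabla_\mu n^\mu$ has no surface term. Write $[\,\cdot\,]$ for the outer minus the inner value, $\langle\cdot\rangle$ for their mean, and a subscript $-$ for the inner value.

The junction conditions (Israel 1966) require $[\gamma U+P\Gamma]=0$ and $[\gamma\Gamma+PU]=-b/R$. They also require the acceleration $(\dot P+\gamma B)/N+KP$ to have mean zero and jump $b/R^2$. Equivalently,

$$[\Gamma]=-\frac{\gamma b}R,\qquad [\kappa]=-bRP,\tag{15}$$

$$[B]=\frac{Nb(\gamma+Pv)}{R^2},\qquad \dot P=-\gamma\langle B\rangle-N\langle K\rangle P,\qquad \dot R_s=N(U_-+v\Gamma_-).\tag{16}$$

If Eq. (15) holds, then $[Y]=\gamma b\langle\Gamma\rangle/R^2-3b^2P^2/2R^3$. Equations (9) and (16) then give $[\dot\Gamma]=-b\,\partial_t(\gamma/R)$ and $[\dot\kappa]=-b\,\partial_t(RP)$. Thus Eq. (15) also propagates. Together with Eq. (14), it yields

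$$m=b(\gamma\Gamma_-+PU_-)-\frac{b^2}{2R_s}.\tag{17}$$

We impose $N\to1$ at infinity. The shell adds a positive delta function to $V$, and $V\ge\bar\rho$. The maximum principle therefore gives $0<N\le3/2$ everywhere.

## 4 Collapse Analysis

Fix an admissible history, $\rho_0>0$ and a number $L\ge5$. The positive constants $C$ and $c$ depend only on these, and $\asymp$ means equality up to such constants.

At $t=0$ we take $R_s=Lb$ and $m=b$, with the shell momentum $P_s<0$ fixed by Eq. (17). This is a marginally bound infalling shell, and the field is initially weak if $L$ is large. Equation (15) fixes the gap values $\kappa_0=O(b^2)$ and $\mu_0=2b+O(b^2)$. In the dust we take

$$\rho_0x_0^3=3\mu_0,\quad P=0,\quad\Gamma=1,\quad\kappa=\kappa_0,\quad X=R_x,\quad \rho_0x^3=\rho_0R^3+\frac{3\kappa_0^2}{R^3},\tag{18}$$

with $R$ the larger root. These data satisfy Eq. (8), match Eq. (12) at $x_0$, and have $x_0\asymp b^{1/3}$.

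**Theorem.** *For all sufficiently small $b$, these data have a solution for all $t\ge0$, smooth away from the shell and the edge of the vacuole, with the following properties.*

*(a) In the dust,*

$$\Big|\frac\rho{\bar\rho}-1\Big|+\Big|\frac R{ax}-1\Big|+|P|\le Cb\,\frac{x_0}x,\qquad |N-1|\le Cb^{2/3}\frac{x_0}x .$$

*(b) Every point of the initial slice can send a light signal to $R=\infty$. For $t\ge Cb$, the shell lies in the ball $R<2b-Cb^2$. The boundary of this ball is trapped, and no causal curve leaves it. Every point with $R\ge2b+Cb^2$ can still signal to infinity. Thus an event horizon forms at $R=2b+O(b^2)$.*

*(c) As $b\to0$, the final mass is*

$$m(\infty)=b-\frac{3\sqrt3}{8}\,I\,b^2+o(b^2),\qquad I=-\int_0^\infty h\,dt .$$

We prove (a) in this section, and (b) and (c) in the next. Admissibility makes $|h|$, $|\dot H|$ and $a^{-1/2}$ integrable in $t$.

### 4.1 Local existence

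For functions on $x\ge x_0$, put $\|g\|=\sup(x/x_0)|g|$. We first need an elliptic estimate.

**Lemma.** *Consider a metric $d\ell^2+R^2d\Omega^2$ on $x\geq x_0$, with $x_0\le1$, $R\asymp ax$, $d\ell\asymp a\,dx$ and $|R_\ell|\le C$. Suppose that $V\asymp\bar\rho$, that $\zeta\to0$ at infinity, and that*

$$-\nabla^2\zeta+V\zeta=S,\qquad \|S\|\le\bar\rho\eta,\qquad |\zeta_\ell(x_0)|\le\bar\rho R(x_0)\eta' .$$

*Then*

$$\|\zeta\|\le C(\eta+x_0^2\eta'),\qquad \|\zeta_\ell/R\|+\|\zeta_{\ell\ell}\|+\bar\rho^{1/2}\|\zeta_\ell\|\le C\bar\rho(\eta+\eta').\tag{19}$$

*Proof.* The function $\Theta=\int_\ell^\infty R^{-2}d\ell\asymp1/(ax)$ is harmonic. For large $C_1$, the barrier

$$Z=\big(C_1ax_0\eta+\bar\rho R(x_0)^3\eta'\big)\Theta$$

satisfies $VZ\ge|S|$, and $-Z_\ell\ge|\zeta_\ell|$ at $x_0$. The maximum principle gives $|\zeta|\le Z$. This is the first bound, since $a^2\bar\rho\le\rho_0$.

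Integrating $(R^2\zeta_\ell)_\ell=R^2(V\zeta-S)$ from $x_0$ bounds $\zeta_\ell/R$, and the equation then bounds $\zeta_{\ell\ell}$. Finally, Taylor's formula on $[\ell,\ell+\bar\rho^{-1/2}]$ gives $\|\zeta_\ell\|\le2\bar\rho^{1/2}\|\zeta\|+\bar\rho^{-1/2}\|\zeta_{\ell\ell}\|$. ∎

Let $\mathcal B$ be the space of continuous functions with finite norm, and let $\mathcal B^1$ consist of those with $g,g_x\in\mathcal B$. Put $y=R/(ax)$. A *state* consists of $R_s$, $P_s$ and

$$y-1,\ \ (\Gamma-1)/x,\ \ \sigma,\ \ P\ \in\mathcal B^1,\qquad X/a-1\in\mathcal B .$$

We work in the open set where $\inf y$, $\inf X$ and $\Gamma(x_0)$ are positive, $0<R_s<R(x_0)$, and $F>0$ on the closed gap.

Continue the regular interior solutions of Eq. (11) through the shell and the gap. This gives a condition $B=k_1N-k_2$ at $x_0$, where $k_1>0$ because $V>0$. The barrier of the Lemma works for this condition too, with constants depending on the state. Solving on finite intervals and passing to the limit, we obtain a unique lapse with $N-1,B\in\mathcal B^1$.

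The lapse depends smoothly on the state, because the first-order linear system for $(N-1,B)$ does so and is invertible. For invertibility, an added source $S_1\in\mathcal B$ in $N_x=XB$ is removed by subtracting from both unknowns the decaying solution of $g_x=Xg+S_1$.

The functions $U/x$, $Y/x$ and $\Gamma/R$ are bounded, with bounded $x$-derivatives, and $(1-\Gamma^2)/R^2\in\mathcal B^1$. Hence Eqs. (9), (10) and (16) define a smooth vector field on the set of states. The equation for $\sigma$ is written out in Eq. (27).

The Picard theorem now gives a unique local solution, and by Section 3 it solves the Einstein equations. Higher $x$-derivatives obey linear equations, so smoothness persists. It remains to bound the state and keep it away from the boundary of the open set.

### 4.2 Motion of the shell

Put $A=R/(xX)$, $q=P/R$, $z=P_\ell$ and

$$\mathcal E=\|A-1\|+a^{3/2}\|\sigma\|+a^{1/2}\big(\|P\|+\|q\|+\|z\|\big).$$

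Equation (18) gives $\mathcal E(0)\le Cb$. Consider the largest time interval on which the solution exists and satisfies

$$\mathcal E,\ |y-1|,\ |\Gamma-1|\le\tfrac12\ \text{ in the dust},\qquad |m-b|\le b^{3/2},\qquad 1.4\,b\le R_s\le(L+1)b.\tag{20}$$

We shall improve all of these bounds.

At the shell, $\Gamma_-=1+O(b^2)$ and $U_-=O(b)$. Equation (17) gives $\gamma=1+b/2R_s+O(b^{1/2})$, so $P_s$ stays negative and bounded away from zero. Therefore $\kappa\asymp b^2$ in the gap, and Eq. (14) gives $m=b+O(b^2)$. Using Eq. (17) again,

$$\mu=2b+O(b^2),\qquad \frac{\kappa^2}{b^4}=\frac{R_s}b+\frac14+O(b),\qquad -CN_s\le\dot R_s\le-cN_s,\tag{21}$$

where $N_s$ is the lapse at the shell. In particular $R_s\le Lb$.

By Eq. (17) and the implicit function theorem, $\kappa/b^2$ is a smooth function of $R_s/b$, $m/b$, $bH$ and $b^2\bar\rho$, with bounded derivatives. Hence the gap quantity $k=|\dot\kappa|/b$ satisfies

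$$k\le C|\dot R_s|+Cb^2(|\dot H|+\bar\rho)\le C(N_s+b^2),\qquad \int k\,dt\le Cb.\tag{22}$$

The last bound uses the monotonicity of $R_s$.

If $R_s<3b/2$, the sphere $R=3b/2$ lies in the gap. There

$$0<F=\tfrac{16}{81}\big(\kappa^2/b^4-\tfrac{27}{16}\big)+O(b).$$

With Eqs. (21) and (15), this gives in all cases

$$R_s\ge\Big(\frac{23}{16}-Cb\Big)b,\qquad \Gamma\big|_{R_s+0}=1-\frac b{R_s}-\frac{b^2}{2R_s^2}+O(b)\ge\frac1{20}.\tag{23}$$

The bounds on $m$ and $R_s$ in Eq. (20) are thus improved.

### 4.3 Stability of the dust

Put $\delta=\mathcal E+b$. We introduce isotropic coordinates by

$$r=x\exp\int_x^\infty\Big(1-\frac1A\Big)\frac{dx'}{x'},\qquad R=a\psi^2r .$$

Then $\|r/x-1\|\le C\mathcal E$ and $d\ln r=d\ell/R$. The slice metric is $a^2\psi^4(dr^2+r^2d\Omega^2)$, and $\Gamma=1+2r\psi_r/\psi$.

Let $\nabla_0^2$ be the Laplacian of the flat metric $a^2(dr^2+r^2d\Omega^2)$. Since $D=\bar\rho Ay^{-3}$, the second constraint in Eq. (8) reads

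$$-\nabla_0^2\psi+\frac{\bar\rho}4\big(\psi^5-\psi^{-1}\big)=\frac{\bar\rho}{4\psi}\Big(\frac{\gamma Ax^3}{r^3}-1\Big)+\frac34\sigma^2\psi^5.\tag{24}$$

At $x_0$, Eq. (12) gives

$$\Gamma^2-1=\tfrac13\bar\rho R^2\Big(1-\frac{\mu}{\mu_0y^3}\Big)+\sigma^2R^2 .$$

So the Lemma applies to $\zeta=\psi-1$, with $\eta=C\mathcal E$ and $\eta'=C(\delta+\|\psi-1\|)$. As $x_0$ is small, the term $x_0^2\|\psi-1\|$ can be absorbed. Using $X/a=y/A$, we obtain

$$\|y-1\|+\Big\|\frac Xa-1\Big\|+\Big\|\frac D{\bar\rho}-1\Big\|+\frac1{\bar\rho}\Big\|\frac{\Gamma-1}{R^2}\Big\|+\frac1{\bar\rho^{1/2}}\Big\|\frac{\Gamma-1}R\Big\|\le C\delta.\tag{25}$$

In particular $|\Gamma-1|\le Cx_0\delta$.

Next apply the Lemma to $\zeta=N-1$, whose source obeys $\|\frac32\bar\rho-V\|\le C\bar\rho\delta$. At $x_0$, Eq. (13) gives

$$\frac{\Gamma B}R=\frac{\bar\rho}2(N-1)+N\Big(\frac YR-\frac{\bar\rho}2\Big)-\frac{\dot\kappa}{R^3},$$

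and $\bar\rho R^3\asymp b$ there. We may thus take $\eta'=C(\delta+k+\|N-1\|)$. Absorbing as before,

$$\|N-1\|\le C(\delta+x_0^2k),\qquad \|B/R\|+\|B_\ell\|+\bar\rho^{1/2}\|B\|\le C\bar\rho(\delta+k).\tag{26}$$

Equations (8)–(10) give

$$\begin{aligned}
\dot A/A&=-3N\sigma+N\Gamma q/\gamma-Bv-Nz/\gamma^3,\\
\dot P+NHP&=-\gamma B-2N\sigma P,\\
\dot q+2NHq&=-\gamma B/R-Nq(\sigma+\Gamma q/\gamma),\\
\dot z+2NHz&=-\gamma B_\ell-B(KP+2vz)+N\big(6\sigma\Gamma q+DP^2-4\sigma z-z^2/\gamma^3\big),\\
\dot\sigma+3NH\sigma&=N\frac{1-\Gamma^2}{2R^2}+\frac{\bar\rho}2(N-1)-\frac{\Gamma B}R+N\sigma\Big(\frac32\sigma-\frac{3\Gamma q}\gamma\Big).
\end{aligned}\tag{27}$$

Multiply each equation by the power of $a$ attached to its variable in $\mathcal E$. By Eqs. (22), (25) and (26), each right side then has norm at most $C(a^{-1/2}\delta+k)$.

As long as $N\ge1/2$ in the dust, the damping terms outweigh the growth of these powers of $a$. Integrating along each dust line gives

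$$\mathcal E(t)\le Cb+C\int_0^t\big[a^{-1/2}(\mathcal E+b)+k\big]dt' .$$

Gronwall's inequality and Eq. (22) yield $\mathcal E\le Cb$. Equation (26) then gives $\|N-1\|\le Cb^{2/3}$, which also holds initially. By continuity, the condition $N\ge1/2$ never fails. All of Eq. (20) is now improved, and the estimates in (a) hold.

### 4.4 Global existence

Suppose that the solution exists only on a bounded time interval. The estimates above bound the state, with the $x$-derivatives supplied by Eq. (8) and $P_x=Xz$. They also keep it away from the boundary of the open set, unless the minimum $F_{\min}$ of $F$ in the gap approaches zero.

To exclude this, let $l=\int dR/\Gamma$ be the proper length of the gap. Since $|K|\le C/b$ there,

$$\dot l=\int NK\,d\ell+(Nv)\big|_{x_0}-(Nv)\big|_{\rm shell}\le\frac{Cl}b+3 .$$

So $l$ is bounded on the interval.

By Eq. (23), $F\ge1/400$ at both ends of the gap, so a smaller minimum occurs at an interior point $R_1$. Then $F\le F_{\min}+C_b(R-R_1)^2$, with $C_b$ depending on $b$. This would make $l$ diverge logarithmically as $F_{\min}\to0$.

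Thus $F_{\min}$ stays bounded below and the solution continues, a contradiction. This proves global existence and part (a).

## 5 Event Horizon and Black Hole Mass

In the gap, Eq. (13) can be written as

$$(N/\Gamma)_R=-\big(\tfrac12\bar\rho R+\dot\kappa/R^2\big)/\Gamma^3 .$$

Since $N/\Gamma\ge1/2$ at the edge of the vacuole,

$$\frac N\Gamma\ge\frac12-bk\int_R^{R(x_0)}\frac{dR'}{R'^2\,\Gamma^3}.\tag{28}$$

**The shell falls in.** Fix $0<\varepsilon\le1/4$ and take $b$ small. The polynomial $\varrho^4-2\varrho^3$ has minimum $-27/16$. Hence, by Eq. (21), $\Gamma\ge c_\varepsilon>0$ in the gap while $R_s\ge(23/16+\varepsilon)b$.

Equations (28) and (22) then give $N_s\ge c_\varepsilon-C_\varepsilon(N_s+b^2)$, so $N_s$ is bounded below independently of $b$. By Eqs. (21) and (23),

$$\Big|\frac{R_s}b-\frac{23}{16}\Big|\le\varepsilon\qquad\text{for all }t\ge C_\varepsilon b.\tag{29}$$

**The inner ball is sealed.** Put $R_\pm=2b\pm C_2b^2$, with $C_2$ large. By Eq. (29) with $\varepsilon=1/4$, the sphere $R=R_-$ lies in the gap for all $t\ge Cb$.

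On this sphere $U=HR-\kappa/R^2<0$, and Eq. (14) gives $\Gamma^2<U^2$. Hence $U\pm\Gamma<0$, and the sphere is trapped. Every future causal curve has $\dot R=N(U+v\Gamma)$ with $|v|\le1$, so none crosses it outwards.

**Light escapes from outside.** In the part $R\ge R_+$ of the gap, $c\le\Gamma\le C$ at all times. If $U\ge0$, then $U+\Gamma\ge c$. If $U<0$, then $R^3<\kappa/H\le Cb^2$, and Eq. (14) gives $\Gamma^2-U^2\ge b$. In both cases $U+\Gamma\ge cb$, and Eq. (28) gives $N\ge c-Ck$.

In the dust, $N\ge1/2$ and $U+\Gamma\ge1/2$. Since $k$ is integrable, $\int N\,dt$ diverges along an outgoing ray, and so $R\to\infty$.

It remains to consider initial points inside the shell. There $N=\frac32+C_0\Gamma=N_s+O(b^2)$, and $N_s\ge c$ while $R_s\ge2b$. An outgoing ray therefore has $\dot R\ge N_s(1-Cb)$, while $|\dot R_s|\le N_s(1+Cb)$. The ray meets the shell at $R\ge(L/2-Cb)b>R_+$ and then escapes. This proves (b).

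**The mass.** Equations (21) and (29) give

$$\kappa=\Big(\frac{3\sqrt3}4+O(\varepsilon)\Big)b^2\qquad\text{for }t\ge C_\varepsilon b .$$

The earlier times contribute $O(C_\varepsilon b^3)$ to $\int h\kappa\,dt$. Integrating $\dot m=h\kappa/2$, and letting first $b\to0$ and then $\varepsilon\to0$, proves (c). ∎

The value $3\sqrt3\,b^2/4$ is that of the limiting maximal slice of the Schwarzschild metric (Estabrook et al. 1973; Saravani et al. 2014). In ordinary units, with $m=GM$, the late-time accretion law is

$$\dot M\simeq3\sqrt3\,\pi G^2M^2(\rho_\Lambda+p_\Lambda)_\infty .$$

This agrees with the formal limit of infinite sound speed in the test-fluid formula of Babichev et al. (2005).

For non-interacting PDE with $u<0$, we have $h=-f'\dot H/3H$, and therefore

$$0<I=\int_{H_*}^{H(0)}\frac{|f'|}{3H}\,dH<\frac{f(H_*)}{3H_*}=H_* .$$

At leading order, the fraction of mass lost over the whole future is then

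$$\frac{3\sqrt3}8\,GMI<\frac{3\sqrt3}8\,GMH_*,\tag{30}$$

whatever the values of $\alpha$, $\beta$ and $u<0$. For a solar mass and $H_*\le2.3\times10^{-18}\,{\rm s}^{-1}$, this is below $10^{-23}$.

## 6 Concluding Remarks

Earlier support for the pilgrim conjecture came from the sign of $1+\omega_\Lambda$ in a homogeneous universe. We have solved the collapse problem in a covariant form of the generalized ghost model, in which the pilgrim law and the phantom condition hold at every point.

For every non-interacting phantom solution, BHs form at every epoch from data that are entirely visible from infinity. They keep their horizons for all cosmic time, and the surrounding dust stays close to the FRW solution. Phantom accretion does occur, but it removes only a fraction of order $GMH$ of the mass. Setting $\beta=0$ and $u<0$ gives the original model of Wei (2012) with Hubble cutoff, and the argument is unchanged. A phantom EoS is therefore not sufficient to prevent BH formation, and it gives no ground for dropping the bound of Cohen et al. (1999).

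The theorem assumes spherical symmetry, a thin shell and small $GMH$. It concerns the covariant theory (5), and other extensions of the homogeneous model may behave differently. For interacting histories, we assumed that the created matter moves with DE. As in Saravani et al. (2014) and De Felice et al. (2022), the preferred slices stall inside the horizon, so we make no claim about a central singularity.
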